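# A short proof of the Liu–Xie theorem on divisors computing minimal log discrepancies on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xie proved that the minimal log discrepancy of an lc pair on a klt surface germ is computed by a Kollár component. They also determined when every divisor computing it is a potential lc place. We give a short proof of these results and of their full classification theorem, in every characteristic. The main step is one application of the negativity lemma. It treats smooth and singular points together, and it does not use the earlier theorems of Blum and Kawakita for smooth surfaces.

## 1. Introduction

We work over an algebraically closed field of any characteristic, with the terminology of [KM]. Let $(X\ni x,B)$ be an lc surface germ, where $B\ge0$ is an $\mathbb R$-divisor. We shrink $X$ around $x$ freely. For a prime divisor $F$ over $X$ with centre $x$, write $a(F)=a(F,X,B)$ for its log discrepancy. Put

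$$m=\operatorname{mld}(X\ni x,B)=\min_F a(F),\qquad \mathcal C=\{F: a(F)=m\}.$$

Let $E$ be a prime divisor over $X$ with centre $x$.

- $E$ is a *Kollár component* if there is a birational morphism $Y\to X$ with exceptional locus $E$ such that $-E$ is relatively ample and $(Y,E)$ is plt.
- $E$ is a *potential lc place* if there is $G\ge 0$ such that $(X\ni x,G)$ is lc and $a(E,X,G)=0$.

Both notions refer to $X\ni x$ and do not involve $B$.

Let $V\to X$ be the minimal resolution. In a dual graph, a *fork* is a vertex with at least three neighbours, and a *leaf* is a vertex with exactly one. If $x$ is a klt singular point, the dual graph of $V\to X$ is either a chain (type $\mathsf A$) or consists of one fork and three chains, called *arms*. In the second case the type is $\mathsf D$ if at least two arms are single $(-2)$-curves, and $\mathsf E$ otherwise. By *the Du Val case* we mean that $B=0$ and $x$ is a Du Val singular point.

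**Theorem 1** (Liu–Xie). *Let $(X\ni x,B)$ be an lc surface germ.*

1. *If $X$ is klt, some element of $\mathcal C$ is a Kollár component.*
2. *Outside the Du Val case, every element of $\mathcal C$ is a potential lc place.*
3. *If $X$ is smooth, or if $X$ has type $\mathsf A$ and $(X,B)$ is dlt, every element of $\mathcal C$ is a Kollár component.*
4. *Suppose that $X$ has type $\mathsf D$ or $\mathsf E$ and $(X,B)$ is dlt. Then every element of $\mathcal C$ is a curve on $V$. The fork belongs to $\mathcal C$ and is the only Kollár component in $\mathcal C$. In type $\mathsf E$, outside the Du Val case, the fork is the only element of $\mathcal C$.*
5. *In the Du Val case, $\mathcal C$ is the set of exceptional curves on $V$. In types $\mathsf D$ and $\mathsf E$, such a curve is a potential lc place if and only if it is the fork, or the two arms not containing it both have length one. The Du Val singularities for which some element of $\mathcal C$ is not a potential lc place are exactly $\mathsf D_n$ with $n\ge5$, and $\mathsf E_6,\mathsf E_7,\mathsf E_8$.*

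This contains all three main theorems of [LX], which we number as in the arXiv version. Their Theorem 1.2 is (1), and their Theorem 1.4 follows from (2) and (5). The items of their classification, Theorem 1.5, correspond as follows.

| [LX, Theorem 1.5] | Theorem 1 |
|---|---|
| 2.b | (1) |
| 1.b.iii.A, 2.a, 3 | (2) |
| 1.a, 2.c | (3) |
| 1.b.i, 1.b.ii, 1.b.iii.B | (4) |
| 1.b.iv | (5) |

In their item 1.b.iv.B, "do contain" is a misprint for "do not contain".

### Previous work

For smooth $X$ in characteristic zero, Blum [Bl] proved that every element of $\mathcal C$ is a potential lc place. Independently, Kawakita [Ka] proved that every element is obtained by a weighted blow-up. Ishii [Is] extended this to positive characteristic. Han and Luo [HL, Lemma 3.18] showed that if $m\le 1$ is not attained on $V$, then it is attained on a resolution whose dual graph is a chain.

The only earlier proof of Theorem 1 that I know is that of [LX]. It starts from Kawakita's theorem. It then uses local intersection estimates to control sequences of blow-ups relative to one or two curves, and bounds the intersections of $B$ with the exceptional curves of $V$. Type $\mathsf A$, types $\mathsf D$ and $\mathsf E$, and non-plt pairs each have their own argument.

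### What is new

The contribution here is the proof. Suppose that $X$ is klt and $m<1$, and let $\pi\colon Y\to X$ extract a divisor $E\in\mathcal C$. With $B_Y$ the strict transform of $B$, we have

$$\pi^*(K_X+B)=mK_Y+(1-m)(K_Y+E)+B_Y.$$

An exceptional curve $F$ on the minimal resolution **of $Y$** satisfies $a(F,Y,0)\le1$. Hence

$$m\le a(F)\le m\,a(F,Y,0)+(1-m)\,a(F,Y,E)\le m+(1-m)\,a(F,Y,E).$$

So $a(F,Y,E)\ge0$. This resolution is a log resolution of $(Y,E)$, so $(Y,E)$ is lc, which gives (2). The case of equality gives (1), (3) and (4).

This inequality, proved in numerical form as Lemma 3, replaces Kawakita's theorem, the local intersection estimates and the separate arguments for the different types. We use no result from [Bl], [Ka], [Is], [HL] or [LX]. We also do not use inversion of adjunction or the classification of non-klt singularities.

## 2. Preliminaries

Besides Bertini's theorem and the usual formulas for point blow-ups and simple normal crossing (snc) pairs, we use three classical facts. They hold in every characteristic.

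**Negativity** [KM, Lemmas 3.40 and 3.41]. The exceptional curves of a resolution of a normal surface have negative definite intersection matrix. Let $Z$ be an $\mathbb R$-divisor supported on a connected set $\Gamma$ of such curves, with $Z\cdot F\le0$ for all $F\in\Gamma$. Then either $Z=0$ or all its coefficients on $\Gamma$ are positive.

**Klt surface germs** [KM, §4.1], [Ko, Chapters 2 and 3]. A numerically klt surface germ is klt, rational and $\mathbb Q$-factorial. The exceptional locus of its minimal resolution is an snc tree of smooth rational curves of self-intersection at most $-2$. This tree has at most one fork, and a fork has exactly three neighbours.

**Contraction** [Ar], [Li, §§17 and 27]. On a resolution of a rational surface germ $X\ni x$, any set of exceptional curves can be contracted. The result is a normal $\mathbb Q$-factorial surface, projective over $X$.

### The model attached to a divisor

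In the rest of §2 and in §3, $X$ is klt, possibly smooth. Fix a prime divisor $E$ over $X$ with centre $x$. Starting from $V$, blow up the centre of $E$ until it becomes a curve [KM, Lemma 2.45]. Call the resulting surface $W$. Thus $W=V$ if $E$ is already a curve on $V$.

The exceptional curves of $W\to X$ form an snc tree $T$ of smooth rational curves. Each new curve except the last contains the next centre. Therefore

$$K_W\cdot F=-F^2-2\ge0\qquad\text{for all }F\in T\setminus\{E\}.\tag{2.1}$$

Contract all curves of $T$ other than $E$, obtaining

$$W\xrightarrow{\ g\ }Y\xrightarrow{\ \pi\ }X.$$

By Zariski's main theorem, $Y$ is the only normal modification of $X$ with exceptional locus $E$. Since $E^2<0$ on $Y$, the divisor $-E$ is $\pi$-ample. Write

$$g^*(K_Y+E)=K_W+D,\qquad D=\sum_{F\in T}d_FF.$$

The divisor $D$ is determined by the conditions

$$d_E=1,\qquad (K_W+D)\cdot F=0\quad\text{for }F\in T\setminus\{E\}.\tag{2.2}$$

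Since $T$ is snc, $(Y,E)$ is lc if and only if all $d_F\le1$. It is plt if and only if $d_F<1$ for all $F\ne E$.

A *branch* is a connected component of the graph $T\setminus\{E\}$. Distinct branches are disjoint, so negativity takes the following form.

> **(N)** Let $Z$ be supported on $T\setminus\{E\}$, and suppose $Z\cdot F\le 0$ for every $F$ in a branch $\Gamma$. Then the coefficients of $Z$ on $\Gamma$ are all positive or all zero. If they are zero, then $Z\cdot F=0$ for every $F\in\Gamma$.

Call a branch *straight* if it contains no fork of $T$. Call it *dihedral* if, together with $E$, it has the form

$$\begin{array}{ccccccccc}
&&&&&&L_1&&\\
&&&&&&|&&\\
E&-&F_1&-&\cdots&-&F_r&-&L_2
\end{array}
\qquad\quad r\ge1,\quad L_1^2=L_2^2=-2.$$

We write $N=F_r$ for the fork of a dihedral branch.

The next lemma is classical (compare [KM, Theorem 4.15]) and does not involve $B$. We prove it for completeness.

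**Lemma 2.**

(a) *$E$ is a Kollár component if and only if every branch is straight, that is, $T$ has no fork other than possibly $E$.*

(b) *The following are equivalent:*

- (i) *$E$ is a potential lc place;*
- (ii) *$d_F\le1$ for all $F\in T$;*
- (iii) *every branch is straight or dihedral.*

(c) *The fork $N$ of a dihedral branch has $d_N=1$.*

*Proof.* For $F\neq E$ we have $(D-E)\cdot F=-(K_W+E)\cdot F\le0$, with strict inequality if $F$ meets $E$. By (N), all $d_F$ are positive. Writing $F'\sim F$ for adjacency, we can rewrite (2.2) as

$$2d_F-\sum_{F'\sim F}d_{F'}=(-F^2-2)(1-d_F)\qquad(F\ne E).\tag{2.3}$$

*On a straight branch, all $d_F<1$.* Put $P=\sum_{F\in T}(1-d_F)F$. For $F\ne E$, adjunction and (2.2) show that $P\cdot F$ is the number of neighbours of $F$ minus $2$. On a straight branch this is at most $0$, and it is $-1$ at the far end. Apply (N).

*On a dihedral branch, $d_{F_i}=1$ and $d_{L_j}=\frac12$.* Indeed, these values solve (2.3), and the solution is unique. This proves (c).

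*A branch that is not straight, and on which all $d_F\le1$, is dihedral.* Let $E=F_0,F_1,\dots,F_r=N$ be the path from $E$ to the nearest fork in the branch. The right side of (2.3) is nonnegative on the branch, so the sequence $d_{F_0},\dots,d_{F_r}$ is concave. Since $d_{F_0}=1\ge d_{F_1}$, it is nonincreasing.

Let $L_1,\dots,L_s$ be the neighbours of $N$ other than $F_{r-1}$, so that $s\ge2$. Equation (2.3) at $L_j$ gives $d_{L_j}\ge d_N/2$. At $N$ it then gives

$$2d_N\ \ge\ d_{F_{r-1}}+\sum_{j=1}^s d_{L_j}\ \ge\ \Bigl(1+\frac s2\Bigr)d_N .$$

Hence $s=2$ and $d_{L_j}=d_N/2<1$. Now (2.3) at $L_j$ has nonpositive left side and nonnegative right side. Both sides vanish, so $L_j$ is a leaf and $L_j^2=-2$.

These three statements prove (a) and the equivalence of (ii) and (iii). It remains to show that (i) holds if and only if $(Y,E)$ is lc.

If $(X,G)$ is lc and $a(E,X,G)=0$, then $\pi^*(K_X+G)=K_Y+E+\pi_*^{-1}G$. So $(Y,E)$ is lc.

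Conversely, suppose that $(Y,E)$ is lc, and take $X$ affine. The divisor $-(K_Y+E)=-\pi^*K_X-a(E,X,0)E$ is ample. Choose $n$ such that $-n(K_Y+E)$ is very ample, and let $H$ be a general hyperplane section. It is smooth, avoids the singular points of $Y$ and of $E$, and meets $E$ transversally. Thus $(Y,E+\frac1nH)$ is lc and $K_Y+E+\frac1nH\sim_{\mathbb Q}0$. This divisor is therefore the pullback of $K_X+G$ for $G=\frac1n\pi_*H$, which proves (i). ∎

In particular, Kollár components are potential lc places. Also, blowing up a point never decreases the number of neighbours of a curve, so a fork on $V$ remains a fork on $W$. Lemma 2(a) therefore gives:

> **(K)** In type $\mathsf A$, every exceptional curve on $V$ is a Kollár component. In types $\mathsf D$ and $\mathsf E$, the fork is a Kollár component, and it is the only one over $x$.

## 3. Divisors computing the minimal log discrepancy

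Now let $E\in\mathcal C$, and let $B_W$ be the strict transform of $B$ on $W$.

**Lemma 3** (key inequality). *Suppose $m<1$. Then $d_F\le1$ for all $F\in T$. If $d_F=1$ for a curve $F$ in a branch $\Gamma$, then $F\in\mathcal C$. If in addition $m>0$, then $\Gamma$ consists of $(-2)$-curves.*

*Proof.* Put $\Delta=\sum_{F\in T}(1-a(F))F$, so that $K_W+B_W+\Delta$ is the pullback of $K_X+B$. Consider

$$Z=\Delta-(1-m)D=\sum_{F\in T} z_FF.$$

Since $a(E)=m$, we have $z_E=0$. For $F\ne E$, (2.1) and (2.2) give

$$Z\cdot F=-m\,K_W\cdot F-B_W\cdot F\le0.\tag{3.1}$$

By (N), $Z\ge0$. Hence

$$(1-m)(1-d_F)=z_F+\bigl(a(F)-m\bigr)\ge0,$$

and so $d_F\le1$.

If $d_F=1$ for some $F\in\Gamma$, then $a(F)=m$ and $z_F=0$. By (N), equality holds in (3.1) for every curve of $\Gamma$. When $m>0$, this forces $K_W$ to have degree zero on each of these curves, so they are $(-2)$-curves. ∎

**Lemma 4.** *Suppose that $m<1$ and that $E\in\mathcal C$ is not a Kollár component.*

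(a) *Some exceptional curve on $V$ belongs to $\mathcal C$ and is a Kollár component. In particular, $X$ is singular.*

(b) *If $m>0$, then $E$ is a curve on $V$ and $X$ has type $\mathsf D$.*

*Proof.* By Lemmas 2 and 3, there is a dihedral branch $F_1,\dots,F_r=N,L_1,L_2$, and $N\in\mathcal C$.

(a) Factor $W\to V$ into contractions of $(-1)$-curves. As long as $N$ has not been contracted, $L_1$ and $L_2$ remain $(-2)$-leaves attached to $N$, because they meet no other exceptional curve. If $N$ became a $(-1)$-curve, we would have $(2N+L_1+L_2)^2=0$, contradicting negative definiteness.

So $N$ is a curve on $V$, with the two leaves $L_1,L_2$ attached. Either $N$ is the fork of $V$, or the whole graph of $V$ is the chain $L_1-N-L_2$. In both cases $N$ is a Kollár component by (K).

(b) By Lemma 3, each $F_i$ is a $(-2)$-curve on $W$. If such a curve survives on $V$, then so do its neighbours: otherwise its image on $V$ would have self-intersection at least $-1$. Apply this to $F_r=N,F_{r-1},\dots,F_1$ in turn. It follows that $E$ survives, so $W=V$. Then $N$ is a fork of $V$ with two $(-2)$-leaves, and $X$ has type $\mathsf D$. ∎

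The range $m\ge1$ is elementary.

**Lemma 5.** *Suppose $m\ge1$. Then either we are in the Du Val case, or $X$ is smooth and every $E\in\mathcal C$ is a Kollár component.*

*Proof.* Suppose first that $X$ is singular. Write the pullback of $K_X+B$ to $V$ as $K_V+B_V+\Delta_V$, where $B_V$ is the strict transform. For every exceptional curve $F$ we have $\Delta_V\cdot F=-K_V\cdot F-B_V\cdot F\le0$, so $\Delta_V\ge0$. But $m\ge1$ gives $\Delta_V\le0$. Hence $\Delta_V=0$ and $K_V\cdot F=B_V\cdot F=0$ for all $F$. This is the Du Val case.

Now suppose that $X$ is smooth, and let $E\in\mathcal C$. Let $E_1,\dots,E_n=E$ be the curves of $T$ in order of appearance. Let $\mu_i$ be the multiplicity of the strict transform of $B$ at the $i$-th centre. Write $i\to j$ if that centre lies on the strict transform of $E_j$. In particular $j+1\to j$ for $j<n$. The blow-up formulas read

$$a(E_i)-1=1-\mu_i+\sum_{j:\,i\to j}\bigl(a(E_j)-1\bigr),
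\qquad
\mu_j-\sum_{i:\,i\to j}\mu_i=B_W\cdot E_j\ge0 .$$

All $a(E_j)\ge m\ge1$, so these formulas give $1\ge\mu_1\ge\dots\ge\mu_n$.

If $n\ge2$, the first formula for $i=n$ gives $m-1\ge1-\mu_n+(m-1)$. Hence all $\mu_i=1$, and the second formula shows that $i\to j$ only when $i=j+1$. So $T$ is a chain, as it also is when $n=1$. Apply Lemma 2(a). ∎

## 4. Proof of Theorem 1

**$X$ is not klt.** Only (2) needs proof. Since $B\geq 0$, the numerical log discrepancies of $X$ over $x$ are at least $m$. If $m>0$, then $X$ would be numerically klt, hence klt. So $m=0$, and $G=B$ shows that every element of $\mathcal C$ is a potential lc place.

From now on $X$ is klt. By Lemma 5, three cases remain.

**$m<1$.** Lemmas 3 and 2(b) give (2). Lemma 4(a) gives (1) and the smooth case of (3).

Suppose that $X$ is singular and $(X,B)$ is dlt. Then $m>0$, since a dlt pair is snc at any point that is the centre of a divisor of log discrepancy zero. By Lemma 4(b), an element of $\mathcal C$ that is not a Kollár component can exist only in type $\mathsf D$, and it then lies on $V$. This gives the rest of (3). Together with (1) and (K), it also gives (4).

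**$m\ge1$ and $X$ is smooth.** Every element of $\mathcal C$ is a Kollár component by Lemma 5, and hence a potential lc place. This gives (1)–(3).

**The Du Val case.** The resolution $V\to X$ is crepant and $V$ is smooth. So the exceptional curves on $V$ have log discrepancy $1$, and all other divisors over $x$ have log discrepancy at least $2$. Thus $\mathcal C$ is the set of exceptional curves on $V$, and (K) gives (1), (3) and (4).

For (5), the fork and all exceptional curves in type $\mathsf A$ are Kollár components, hence potential lc places. In type $\mathsf D$ or $\mathsf E$, let $E\in\mathcal C$ be different from the fork. Exactly one branch at $E$ is not straight, namely the one containing the fork. All the curves are $(-2)$-curves, so this branch is dihedral exactly when the two arms not containing $E$ have length one. Lemma 2(b) now gives the stated criterion.

The arm lengths are $(1,1,n-3)$ for $\mathsf D_n$ and $(1,2,n-4)$ for $\mathsf E_n$. Among these graphs, only $\mathsf D_4$ has every curve satisfying the criterion. ∎

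**Attribution of auxiliary ideas.** Convexity of log discrepancies along a dual graph is a standard tool, as is the fact that an exceptional $(-1)$-curve cannot meet two exceptional $(-2)$-curves. Both appear in [HL, §3], which also works with resolutions having a single $(-1)$-curve. The Bertini step in Lemma 2 is well known and is also used in [LX, §2]. The recursion for log discrepancies in Lemma 5 is the one used in [Ka, Proposition 6].
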